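# Invariance principles for homogeneous sums: The exact rate of universality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to constants, the worst-case error in the normal approximation of a vector of homogeneous sums of arbitrary orders. The worst case is taken over independent standardized inputs with bounded moments of order $p\in(2,3]$. In both the Kolmogorov and the convex distance, it equals the error for Gaussian inputs plus the sum of the $p/2$-th powers of the influences. This is a sharp quantitative form of the universality theorem of Nourdin, Peccati and Reinert. It follows from an invariance principle at the Berry–Esseen rate, valid in a fixed neighborhood of the normal law.

## 1. Introduction

### 1.1. Overview

Nourdin, Peccati and Reinert [16, Theorem 1.2] showed that Gaussian Wiener chaos is *universal*. If a vector of homogeneous sums of orders at least two is asymptotically normal for Gaussian inputs, then it is so for all independent standardized inputs with bounded third moments.

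This paper determines how much accuracy is lost when the inputs are changed. We prove matching upper and lower bounds, for all kernels, in every dimension and for any combination of orders. No logarithmic factor appears, the inputs may be discrete, and only moments of some order $p>2$ are needed.

### 1.2. The approach

Fix integers $d,m\ge1$ and reals $p\in(2,3]$ and $\beta\ge2$. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $d,m,p,\beta$, and $A\asymp B$ means $cB\le A\le CB$.

Let $\mathscr X$ be the class of sequences $\mathbf X=(X_i)$ of independent centered variables with unit variance and $\sup_iE|X_i|^p\le\beta$. It contains the i.i.d. standard Gaussian sequence $\mathbf G$. We write $x_S=\prod_{i\in S}x_i$.

**Definition 1.1.** For $j\le m$, let $1\le d_j\le d$, and let $f_j:[N]^{d_j}\to\mathbb R$ be symmetric and vanish on diagonals. Put
$$Q^j(x)=\sum_{i_1,\dots,i_{d_j}}f_j(i_1,\dots,i_{d_j})x_{i_1}\cdots x_{i_{d_j}},\qquad Q=(Q^1,\dots,Q^m)=\sum_Sc_Sx_S,$$
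where $c_S\in\mathbb R^m$. We call $Q$ *normalized* if $Q(\mathbf G)$ has identity covariance. Set
$$\sigma_i^2=\sum_{S\ni i}|c_S|^2,\qquad L_p=\sum_{i=1}^N\sigma_i^p,\qquad \kappa_4=\max_j\big(E[Q^j(\mathbf G)^4]-3\big).$$

In the notation of [16], $\sigma_i^2=\sum_jd_j!^2\operatorname{Inf}_i(f_j)$. Below, $Z\sim\mathscr N_m(0,I_m)$. The symbol $\operatorname{dist}$ stands for either the Kolmogorov distance $d_{\rm Kol}$ or the larger convex distance
$$d_c(F,F')=\sup\{|P(F\in A)-P(F'\in A)|:\ A\subset\mathbb R^m\text{ convex and Borel}\}.$$

As in [14, 16], we replace the inputs one at a time. For indicator test functions this usually costs a power of the error, because the indicator has to be smoothed first. Two facts remove this loss.

**Fact 1.** If $\kappa_4$ is below a fixed threshold, the relevant characteristic functions decay like a high power of the frequency, up to frequencies of order $1/L_p$. This holds even for lattice inputs (Section 3).

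**Fact 2.** Outside an event of probability $O(L_p)$, the random weights produced by the replacements have bounded moments of every order (Section 4).

### 1.3. Universality

**Theorem 1.2 (Exact rate of universality).** *For every normalized $Q$,*
$$\sup_{\mathbf X\in\mathscr X}\operatorname{dist}(Q(\mathbf X),Z)\ \asymp\ \operatorname{dist}(Q(\mathbf G),Z)+L_p .$$

This is a consequence of the following direct comparison.

**Theorem 1.3 (Sharp invariance principle).** *There is $\delta_0>0$, depending only on $d$ and $m$, such that every normalized $Q$ with $\kappa_4\le\delta_0$ satisfies*
$$\sup_{\mathbf X\in\mathscr X}\operatorname{dist}(Q(\mathbf X),Q(\mathbf G))\ \asymp\ L_p .$$
*The lower bound holds without the condition on $\kappa_4$.*

**Corollary 1.4.** *Let $Q$ be normalized, with all $d_j\ge2$.*

1. *For $\mathbf X\in\mathscr X$, $\ \operatorname{dist}(Q(\mathbf X),Z)\le C\operatorname{dist}(Q(\mathbf G),Z)^{(p-2)/2}$. The exponent cannot be increased.*
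2. *If $p=3$ and $\mathbf X\in\mathscr X$, then $d_c(Q(\mathbf X),Z)\le C\big(E|Q(\mathbf G)|^4-E|Z|^4\big)^{1/2}$.*
3. *If all the orders are equal and $\kappa_3=\max_{j,k,l}|E[Q^jQ^kQ^l(\mathbf G)]|$, then*
$$\sup_{\mathbf X\in\mathscr X}\operatorname{dist}(Q(\mathbf X),Z)\asymp\kappa_3+\kappa_4+L_p .$$

**Remark 1.5.**

1. For $d_c$, normalization is no restriction. Sums of different orders are uncorrelated, so one may pass, order by order, to an orthonormal basis of the span of the $Q^j$. The convex distance to the Gaussian vector with the same covariance is unchanged.

2. Corollary 1.4 contains [16, Theorem 1.2], including singular limiting covariances. Apply it after orthonormalizing a maximal subfamily whose limiting covariance is invertible. The other components are asymptotically, in $L^2$, linear combinations of these. Convergence in $d_{\rm Kol}$ follows because the limiting distribution function is continuous.

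3. We do not optimize the dependence of the constants on $d,m,\beta$.

### 1.4. Example: Revisiting the known rates

Let $Q=k^{-1/2}\sum_{l\le k}Y_lY_l'$, where the $2k$ factors are normalized sums over disjoint blocks of $n$ inputs. Then $\kappa_3=0$, $\kappa_4=6/k$ and $L_p=2(kn)^{1-p/2}$. By Corollary 1.4(3), the worst-case error is of order
$$k^{-1}+(kn)^{1-p/2}.\tag{1.1}$$

For $p=3$, the convex-distance bound of [16, Corollary 7.3] is the fourth root of a sum of contraction norms and $\max_i\sigma_i$. In this example it gives $k^{-1/8}$.

Later quantitative versions of de Jong's theorem assume at least four moments. Döbler and Peccati [5] treat Wasserstein and smooth distances. Privault and Serafin [21] and Döbler [4] treat the one-dimensional Kolmogorov distance. These bounds involve square roots of fourth-order quantities and give at best $k^{-1/2}$ here, whereas (1.1) is of order $k^{-1}$ when $p=3$ and $n\ge k$. Koike [12] treats vectors and rectangles under exponential-type moment assumptions. His bound is the cube root of a quantity of this kind, but its dependence on $m$ is only logarithmic. See also [11] for convex-distance bounds for general statistics under higher moments, and [10] for invariance principles under other structural hypotheses.

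The closest precursor of Theorem 1.3 is due to Götze and Tikhomirov [8]. They obtained optimal Kolmogorov bounds between $Q(\mathbf X)$ and $Q(\mathbf G)$ for a single quadratic form in i.i.d. variables with a third moment. To our knowledge, the upper bound of Theorem 1.3 is new for orders at least three and for vectors of nonlinear sums, and the two-sided statement of Theorem 1.2 is new.

The Gaussian term in Theorem 1.2 is studied in [3, 15, 17]. Corollary 1.4(2) extends the Gaussian bound of [17] to all inputs with bounded third moments.

Several ideas in the proofs are borrowed. Weyl differencing of characteristic functions goes back, in probability, to Götze [7]. Its combination with a Taylor expansion of small terms is close to arguments of Berkowitz [1]. Lowering the order by contracting with a few Gaussian vectors is the key idea of the superconvergence theorem of Herry, Malicet and Poly [9]. Our Theorem 3.1 is a discrete counterpart of that theorem, valid up to the lattice scale.

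### 1.5. Two counterexamples

*"The condition on $\kappa_4$ cannot be dropped from Theorem 1.3."* Let $Q$ be the normalization of $\sum_{i\ne j\le n}x_ix_j$, so that $L_3\asymp n^{-1/2}$. For Rademacher inputs the sum is at least $-n$. For Gaussian inputs it has the law of $(n-1)G_1^2-\sum_{i=2}^nG_i^2$, which is smaller than $-n$ with probability at least $cn^{-1/4}$.

*"More moments do not give a better bound in general."* Take $n=1$ in Section 1.4, with Rademacher inputs. Then $Q$ has an atom of order $k^{-1/2}\asymp L_3$, while $\kappa_3+\kappa_4=6/k$. So the theorems are false for $p>3$.

## 2. Contractions and random restrictions

A *$k$-tensor* is a real function $T$ on a product of $k$ finite sets. We write $\|T\|$ for its Euclidean norm and $T(x^1,\dots,x^k)$ for the associated multilinear form.

A *slice* of $T$ is obtained by fixing one index, and $\tau(T)$ is the largest norm of a slice. Splitting the $k$ slots into two nonempty groups turns $T$ into a matrix $M$, called a *flattening*. Let $\operatorname{con}(T)$ be the largest Schatten norm
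$$\|M\|_{S_4}=\|M^\top M\|^{1/2}=\|MM^\top\|^{1/2}$$
of a flattening, with $\operatorname{con}(T)=0$ if $k=1$. Both $\tau$ and $\operatorname{con}$ are seminorms. Neither increases when $T$ is restricted to a *sub-box*, that is, to a product of subsets.

The fourth cumulant of a multiple integral dominates the squared norms of the contractions of its kernel [19]. Hence, for normalized $Q$,
$$\operatorname{con}(f_j)^4=\max_{1\le r<d_j}\|f_j\star_rf_j\|^2\le\kappa_4.\tag{2.1}$$

We use hypercontractivity freely: a polynomial $w$ of degree $D$ in independent signs or Gaussian variables satisfies $\|w\|_{L^q}\le(q-1)^{D/2}\|w\|_{L^2}$ for $q\ge2$. For a multilinear polynomial, $\|w\|$ denotes the Euclidean norm of its coefficients.

**Lemma 2.1.** *Let $T\neq0$ be a $k$-tensor on $[N]^k$ vanishing on diagonals. Let $\zeta_i=(\zeta_i^1,\dots,\zeta_i^k)$ be independent random vectors in $[-1,1]^k$ with $E(\zeta_i^l)^2=\rho$. Put $T^\zeta(e)=T(e)\prod_l\zeta^l_{e_l}$. For $u>0$, the inequalities*
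$$\big|\|T^\zeta\|^2-\rho^k\|T\|^2\big|\le u,\qquad \operatorname{con}(T^\zeta)^2\le\rho^k\operatorname{con}(T)^2+u$$
*hold outside an event of probability at most $C\exp\big(-cu^2/(\tau(T)^2\|T\|^2)\big)$. The same is true conditionally on any $r$ of the $\zeta_i$. The constants depend only on $k$ and $r$.*

*Proof.* Write $\tau=\tau(T)$ and $w_i=\sum_{e\ni i}T(e)^2$. Then $w_i\le k\tau^2$ and $\sum_iw_i^2\le k^2\tau^2\|T\|^2$. Clearly $E\|T^\zeta\|^2=\rho^k\|T\|^2$. For a flattening $M$,
$$\|M^\zeta\|_{S_4}^4=\sum_{a,a',b,b'}M(a,b)M(a',b)M(a',b')M(a,b')\,\zeta_a^2\zeta_{a'}^2\zeta_b^2\zeta_{b'}^2,$$
where $\zeta_a$ is the product of the factors attached to the tuple $a$.

In a nonzero term, the random factor has mean $\rho^{2k}$ unless $a,a'$ share an index or $b,b'$ do. By Cauchy–Schwarz, the terms in which $a,a'$ share $i$ have total absolute value at most $w_i^2$, and likewise for $b,b'$. Thus
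$$E\|M^\zeta\|_{S_4}^2\le\rho^k\|M\|_{S_4}^2+2k\tau\|T\|.$$

Changing $\zeta_i$ changes $\|T^\zeta\|^2$ by at most $w_i$. Deleting from $M^\zeta$ the rows containing $i$ changes $(M^\zeta)^\top M^\zeta$ by a positive semidefinite matrix of trace at most $w_i$. Columns are treated symmetrically. So changing $\zeta_i$ changes $\|M^\zeta\|_{S_4}^2$ by at most $4w_i$.

McDiarmid's inequality [13] bounds the probability of a deviation $u$ from the mean by $2\exp(-2u^2/\sum c_i^2)$ when the coordinatewise oscillations are $c_i$. Conditioning on $r$ coordinates shifts the means by at most $4rk\tau^2\le C\tau\|T\|$. This proves the lemma for $u\ge C'\tau\|T\|$. For smaller $u$ it is trivial once $C$ is large. ∎

## 3. Characteristic functions of polynomials in random signs

Let $z^1,\dots,z^k$ be independent vectors whose entries are independent copies of $(\varepsilon-\varepsilon')/2$, where $\varepsilon,\varepsilon'$ are independent symmetric signs. For a $k$-tensor $T$, let $b_i$ be the coefficient of $z^k_i$ in $T(z^1,\dots,z^k)$, and set
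$$\Psi(T)=Ee^{\mathrm iT(z^1,\dots,z^k)}=E\prod_i\cos^2(b_i/2).\tag{3.1}$$
This formula can be written for each slot. Hence *$\Psi(T)$ is nonnegative and can only increase when $T$ is restricted to a sub-box.*

The next result is the core of the paper. Its proof is deferred to Section 7.

**Theorem 3.1.** *For every $k\ge1$ and $A>0$ there are $\delta=\delta(k,A)>0$ and $C=C(k,A)$ such that every $k$-tensor with $\tau(T)\le1$ and $\operatorname{con}(T)\le\delta\|T\|$ satisfies $\Psi(T)\le C(1+\|T\|)^{-A}$.*

In the rest of this section, constants depend only on $d$ and $m$. Put
$$c_0=2^{-d-1}d!^{-1/2},\qquad c_1=(2^dd!\sqrt m)^{-1}.$$

**Definition 3.2.** Let $P=(P^1,\dots,P^m)$ be a multilinear polynomial in independent symmetric signs, with $\deg P^j\le d_j$. Let $g_j$ be the symmetric kernel of the part of degree $d_j$ of $P^j$. We call $P$ *$(\delta,\lambda)$-regular* if $\operatorname{con}(g_j)\le\delta$ and $\tau(g_j)\le\lambda$ for all $j$, and
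$$\Big\|\sum_{j:\,d_j=k}v_jg_j\Big\|\ge c_0|v|\qquad\text{for all $k$ and all }v=(v_j)_{j:\,d_j=k}.$$

No condition is imposed on the terms of lower degree.

**Proposition 3.3.** *There is $\delta_1=\delta_1(d,m)>0$ with the following property. If $P$ is $(\delta_1,\lambda)$-regular, $w$ is a polynomial in the signs of degree at most $(m+3)d$, and $|t|\le c_1/\lambda$, then*
$$|E[we^{\mathrm it\cdot P}]|\le C(1+\|P\|)^C\|w\|(1+|t|)^{-m-4}.$$

*Proof.* *Step 1: The dominant order.* Put $\eta=1/(12d)$ and $A=(m+4)\eta^{1-d}$. Let $t^{(k)}=(t_j)_{j:\,d_j=k}$ and $t_*=\max_k|t^{(k)}|$. We may assume $t_*\ge1$.

Take the largest $k$ with $s:=|t^{(k)}|\ge t_*^{\eta^{k-1}}$. Then $|t^{(l)}|\le s^\eta$ for $l>k$, and it suffices to prove the bound with $s^{-A}$ in place of $(1+|t|)^{-m-4}$. We may assume that $s$ is large and $\|P\|\le s^\eta$, since otherwise the trivial bound $\|w\|$ is enough.

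Write $t\cdot P=\Phi+\psi$, where $\psi$ collects the components with $d_j>k$. Then $\|\psi\|\le Cs^{2\eta}$. The polynomial $\Phi$ has degree $k$ and top kernel $g=\sum_{d_j=k}t_jg_j$, and
$$\|g\|\ge c_0s,\qquad \tau(g)\le(2^dd!)^{-1},\qquad\operatorname{con}(g)\le\delta'\|g\|,\qquad\delta':=\sqrt m\,\delta_1/c_0.$$
Choose $\delta_1$ so that $2\delta'\le1$ and $2\delta'\le\delta(l,2^{d+1}A)$ for all $l\le d$.

*Step 2: Sparse blocks.* Let $n=\lceil A/\eta\rceil$, $n'=(m+3+n)d$ and $\rho=s^{-6\eta}$. Form disjoint sets $B_{a,l}$, for $a\le n'$ and $l\le k$, by placing each index independently in each of them with probability $\rho$. Let $T_a$ be the restriction of $g$ to $B_{a,1}\times\dots\times B_{a,k}$.

Apply Lemma 2.1 with $u=\delta'^2\rho^k\|g\|^2$. Since $\rho^{2k}s^2\ge s$, with probability at least $1-Ce^{-cs}$ we have
$$\|T_a\|\ge cs^{3/4},\qquad\operatorname{con}(T_a)\le2\delta'\|T_a\|\qquad(a\le n').\tag{3.2}$$
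Write $\psi=\psi_0+\psi_1$, where $\psi_1$ collects the monomials meeting some $B_{a,l}$. The mean of $\|\psi_1\|^2$ is at most $C\rho\|\psi\|^2\le Cs^{-2\eta}$. We can therefore fix the blocks so that (3.2) holds and $\|\psi_1\|\le Cs^{-\eta}$.

*Step 3: Differencing.* Put $\tilde w=w\sum_{r<n}(\mathrm i\psi_1)^r/r!$. By hypercontractivity,
$$E|we^{\mathrm i\psi_1}-\tilde w|\le C\|w\|s^{-A},\qquad\|\tilde w\|\le C\|w\|.$$
Since $\deg\tilde w<n'$, each of its monomials misses one of the sets $B_a=\bigcup_lB_{a,l}$. So $\tilde w=\sum_aw_a$, where $\|w_a\|\le C\|w\|$ and $w_ae^{\mathrm i\psi_0}$ does not depend on the signs in $B_a$.

Let $E_a$ denote expectation over these signs. Apply Cauchy–Schwarz once in each of the $k$ blocks $B_{a,l}$. This replaces $\Phi$ by its $k$-fold difference, which kills every monomial that misses a block. Whatever the other signs are, we obtain
$$|E_ae^{\mathrm i\Phi}|^{2^k}\le\Psi(2^kk!\,T_a).$$
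Theorem 3.1 and (3.2) give $|E_ae^{\mathrm i\Phi}|\le Cs^{-A}$. Summing over $a$ finishes the proof. ∎

Fix an even Schwartz probability density $K$ on $\mathbb R^m$ whose Fourier transform vanishes outside the unit ball. Put $K_\ell(x)=\ell^{-m}K(x/\ell)$.

**Corollary 3.4.** *Let $P$ be $(\delta_1,\lambda)$-regular and $\lambda/c_1\le\ell\le1$. Let $h=\varphi*K_\ell$, with $\varphi$ measurable and $|\varphi|\le1$. If $\deg w\le3d$ and $|\alpha|\le3$, then*
$$|E[w\,\partial^\alpha h(P)]|\le C(1+\|P\|)^C\|w\|.$$

*Proof.* The left side is at most $\|q\|_{L^1}$, where $q(y)=E[w\,\partial^\alpha K_\ell(P-y)]$. Up to a factor of modulus one,
$$\hat q(t)=t^\alpha\hat K(\ell t)\,E[we^{\mathrm it\cdot P}].$$
By Cauchy–Schwarz and Plancherel, $\|q\|_{L^1}\le C\sum_{|\gamma|\le m}\|\partial^\gamma\hat q\|_{L^2}$. Differentiation produces weights $wP^{\gamma'}$, with $|\gamma'|\le m$, of norm at most $C\|P\|^{|\gamma'|}\|w\|$. Proposition 3.3 then bounds each $|\partial^\gamma\hat q(t)|$ by $C(1+\|P\|)^C\|w\|(1+|t|)^{-m-1}$. ∎

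## 4. Hidden signs and heavy tails

The first lemma is a version of the classical extraction of a Bernoulli component. Let $b=(4\beta)^{1/(p-2)}$.

**Lemma 4.1.** *Every $\mathbf X\in\mathscr X$ can be realized as $X_i=Y_i+\xi_i\varepsilon_i$, where the pairs $\omega_i=(Y_i,\xi_i)$ and the symmetric signs $\varepsilon_i$ are all independent, $0\le\xi_i\le b$, and $E\xi_i^2=1/4$.*

*Proof.* Let $X,X'$ be independent copies of $X_i$, and put $Y^0=(X+X')/2$ and $\xi^0=|X-X'|/2$. Then $Y^0+\xi^0\varepsilon$ has the law of $X_i$. Moreover,
$$E[(\xi^0)^2;\ \xi^0\le b]\ge\tfrac12-\beta b^{2-p}=\tfrac14.$$
Let $\xi$ be $\xi^0\mathbf 1_{\{\xi^0\le b\}}$ times an independent Bernoulli variable chosen so that $E\xi^2=1/4$. Take $Y=Y^0+(\xi^0-\xi)\varepsilon'$, with a further independent sign $\varepsilon'$. ∎

From now on we also allow the trivial choice $\xi_i=0$, $Y_i=X_i$ for some indices. Put $M_i=1+b+|Y_i|$, so that $M_i^2\ge1+X_i^2$ and $EM_i^p\le C$. Write $\omega=(\omega_i)$ and $\omega_S=(\omega_i)_{i\in S}$.

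For an $\mathbb R^m$-valued multilinear polynomial $P=\sum c_Sx_S$ of degree at most $d$, define
$$\|P\|_\omega^2=E\big[|P(\mathbf X)|^2\,\big|\,\omega\big],\qquad\pi_S^2=\sum_{S'\supset S}|c_{S'}|^2,\qquad H_P=\sum_{S\ne\emptyset}\pi_S^pM_S^p.$$

Call a random variable $F\ge0$ *tame* if, for all $q,r\ge1$, we have $E[F^q\mid\omega_S]\le C(q,r)$ whenever $|S|\le r$. Here $C(q,r)$ may also depend on $d,m,p,\beta$, but on nothing else. Sums, products and positive powers of tame variables are tame.

**Lemma 4.2.**

1. *If $\|P\|^2\le m$, then $\|P\|_\omega\mathbf 1_{\{H_P\le1\}}$ is tame.*
2. *If $F$ is tame, then $E[\|P\|_\omega^pF]\le C\|P\|^p$.*

*Proof.* Assume $P\ne0$ and put $\Lambda=\sum_S|c_S|^2M_S^2$.

*Step 1: $\|P\|_\omega^2/\Lambda$ is tame.* We may treat the components separately. By Jensen's inequality it suffices to consider $P(\mathbf X)^2/\Lambda$. Conditioning on $(\omega_i,\varepsilon_i)_{i\in S}$ gives a polynomial in the other variables whose own $\Lambda$ is at most $2^{|S|}\Lambda$. So we only need to bound unconditional moments.

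Let $\mathbf D=\mathbf X-\mathbf X'$, with $\mathbf X'$ an independent copy, and put $\Theta=P(\mathbf D)^2/\sum c_S^2D_S^2$, with $0/0=0$. Hypercontractivity, applied given the $|D_i|$, bounds every moment of $\Theta$. If $E'$ integrates $\mathbf X'$, then
$$P(\mathbf X)=E'P(\mathbf D),\qquad E'\sum c_S^2D_S^2\le\Lambda.$$
Cauchy–Schwarz gives $P(\mathbf X)^2/\Lambda\le E'\Theta$, which proves the claim.

*Step 2: Point 1.* Let $H^S\le H_P$ be the part of $H_P$ indexed by subsets of $S$, and put $F_n=\Lambda^n\mathbf 1_{\{H_P\le1\}}$. We show by induction on $n$ that
$$E[F_n\mid\omega_S]\le C(n,|S|)\,\mathbf 1_{\{H^S\le1\}}\qquad\text{for all }S.$$
This is clear for $n=0$. For the induction step,
$$\begin{aligned}E[F_{n+1}\mid\omega_S]&=\sum_T|c_T|^2E\big[M_T^2\,E(F_n\mid\omega_{S\cup T})\,\big|\,\omega_S\big]\\&\le C\mathbf 1_{\{H^S\le1\}}\sum_T|c_T|^2M_{T\cap S}^2\ \le\ C\mathbf 1_{\{H^S\le1\}}\sum_{S'\subset S}\pi_{S'}^2M_{S'}^2 .\end{aligned}$$
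The last sum is at most $m+2^{|S|}$ on $\{H^S\le1\}$. Together with Step 1, this proves Point 1.

*Step 3: Point 2.* By Step 1 it suffices to bound $E[\Lambda^{p/2}F]$ for tame $F$. Put $\theta=p/2-1\le1/2$. For $|T|\le d$, the inequalities of Cauchy–Schwarz and Jensen give
$$E[\Lambda^\theta F\mid\omega_T]\le C\,E[\Lambda\mid\omega_T]^\theta\le C(M_T^2\|P\|^2)^\theta.$$
Therefore
$$E[\Lambda^{p/2}F]=\sum_T|c_T|^2E[M_T^2\Lambda^\theta F]\le C\|P\|^{p-2}\sum_T|c_T|^2EM_T^p\le C\|P\|^p.\qquad∎$$

## 5. Proximity of homogeneous sums: The upper bound

We prove the upper bound of Theorem 1.3, with $\delta_0=\delta_1^4/4$. Write $L=L_p$. We may assume that $L$ is smaller than a suitable constant.

*Step 1: Regularity.* Let $B=4^{1/(p-2)}$ and $J=\{i:\sigma_i\le BL\}$. Then
$$\sum_{i\notin J}\sigma_i^2\le(BL)^{2-p}L\le\tfrac14,\qquad\max_i\sigma_i^2\le L^{2/p}\le\tfrac14 .$$
Realize $\mathbf X$ and $\mathbf G$ independently, using Lemma 4.1 for $i\in J$ and $\xi_i=0$ otherwise. Set $\lambda=b^dBL$ and $\ell=\lambda/c_1$, so that $\ell\le1$ and $\ell\asymp L$.

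Let $\mathbf W^{(i)}=(G_1,\dots,G_i,X_{i+1},\dots,X_N)$. Fix $i$ and write $Q=U+x_iV$, where $U$ and $V$ do not involve $x_i$. Then $\|V\|=\sigma_i$. We evaluate $U$ and $V$ at the common coordinates of $\mathbf W^{(i-1)}$ and $\mathbf W^{(i)}$, and $\omega$ refers to these coordinates.

Given $\omega$, for each real $x$ the vector $U+xV$ is a polynomial in the signs. Its top kernels are
$$g_j(e)=f_j^I(e)\prod_l\xi_{e_l},$$
where $f_j^I$ is the restriction of $f_j$ to $I=J\setminus\{i\}$. They do not depend on $x$. Let $\Omega_i$ be the event that they satisfy the conditions of $(\delta_1,\lambda)$-regularity. We claim that
$$P(\Omega_i^c\mid\omega_S)\le C(r)e^{-c/L^2}\qquad(|S|\le r).\tag{5.1}$$

Indeed, $\tau(f_j^I)\le BL$, so $\tau(g_j)\le\lambda$ always holds. By (2.1), $\operatorname{con}(f_j^I)^2\le\delta_1^2/2$. Since $\sum_{l\notin I}\sigma_l^2\le1/2$, the Gram matrix of the $f_j^I$ of order $k$ is at least $(2\,k!)^{-1}$ times the identity.

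Apply Lemma 2.1, with weights $\xi_l/b$ and a small constant $u$, to the kernels $f_j^I$ and $f_j^I\pm f_{j'}^I$ with $d_j=d_{j'}=k$. Outside an event as in (5.1), we get $\operatorname{con}(g_j)\le\delta_1$. By polarization, the Gram matrix of the $g_j$ of order $k$ is then also at least $4^{-k}(4\,k!)^{-1}\ge c_0^2$ times the identity. This proves (5.1).

In particular, $\ell^{-3}\mathbf 1_{\Omega_i^c}$ is tame. The same argument with $I=J$ applies to $Q(\mathbf G)$ itself.

*Step 2: One replacement.* Let $h=\varphi*K_\ell$ with $|\varphi|\le1$. Put
$$F(x)=E[h(U+xV)\mid\omega],\qquad R=1+\|U\|_\omega,\qquad v=\|V\|_\omega.$$
For $1\le r\le3$, Corollary 3.4 and hypercontractivity give
$$|F^{(r)}(x)|\le C(R+|x|v)^Cv^r\qquad\text{on }\Omega_i.$$
The bound $|F^{(r)}(x)|\le C\ell^{-r}v^r$ holds everywhere, and $|F|\le1$. Use Taylor's formula when $|x|v\le1$, and bound each term separately when $|x|v>1$. In both cases,
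$$\Big|F(x)-F(0)-xF'(0)-\tfrac{x^2}2F''(0)\Big|\le C\big(R^C+\ell^{-3}\mathbf 1_{\Omega_i^c}\big)|x|^pv^p.\tag{5.2}$$

*Step 3: Summation with a cutoff.* Let $\chi(u)=(1-u)_+$, and let $H^{(i)}$ be $H_Q$ computed for $\mathbf W^{(i)}$. Put
$$a_i=E\big[h(Q(\mathbf W^{(i)}))\,\chi(H^{(i)})\big].$$
Since $\sum_{S\ni i}\pi_S^2\le2^d\sigma_i^2$, the terms of $H_Q$ with $S\ni i$ have total mean at most $C\sigma_i^p$. In particular $EH_Q\le CL$. So $a_0$ and $a_N$ are within $CL$ of $Eh(Q(\mathbf X))$ and $Eh(Q(\mathbf G))$, respectively.

The terms with $S\not\ni i$ form a variable $H'\ge H_U$ that is common to $H^{(i-1)}$ and $H^{(i)}$. Since $\chi$ is 1-Lipschitz,
$$|a_{i-1}-a_i|\le C\sigma_i^p+\big|E[\chi(H')(F(X_i)-F(G_i))]\big|.$$
The variables $X_i$ and $G_i$ are independent of $\omega$ and have the same first two moments. By (5.2) and Lemma 4.2, the last term is at most
$$C\,E\Big[v^p\big(R^C\mathbf 1_{\{H_U\le1\}}+\ell^{-3}\mathbf 1_{\Omega_i^c}\big)\Big]\le C\sigma_i^p.$$
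Sum over $i$ and take the supremum over $\varphi$. If $\mu$ and $\nu$ are the laws of $Q(\mathbf X)$ and $Q(\mathbf G)$, we obtain
$$\|(\mu-\nu)*K_\ell\|_{L^1}\le CL.\tag{5.3}$$

*Step 4: Removing the smoothing.* Let $q$ be the density of $\nu'=\nu*K_\ell$. By Corollary 3.4, (5.1) and Gaussian hypercontractivity,
$$\|\partial_jq\|_{L^1}=\sup_{|\varphi|\le1}|E\,\partial_jh(Q(\mathbf G))|\le C\,E(1+\|Q\|_\omega)^C+C\ell^{-1}e^{-c/L^2}\le C.$$
Hence $\|q-q*K_\ell\|_{L^1}\le C\ell$, and (5.3) remains true with $\nu'$ in place of $\nu$.

We finish with the usual smoothing argument [2]. Choose $r=C\ell$ so that $K_\ell$ gives mass at least $3/4$ to the cube $\Gamma=(-r,r)^m$. For convex $A$, the sets $A^+=A+\Gamma$ and $A^-=\{x:x+\Gamma\subset A\}$ are convex.

Enlarging or eroding a convex set in the $j$th coordinate direction moves each end of each section by $r$. This changes its $\nu'$-measure by at most $2r\|\partial_jq\|_{L^1}$. Thus $\nu'(A^+\setminus A^-)\le Cr$.

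Let $\Delta=\sup_A|\mu(A)-\nu'(A)|$, over convex Borel sets. For $y\in\Gamma$,
$$A\subset A^+-y\subset A^{++},\qquad A^{--}\subset A^--y\subset A.$$
Evaluate $(\mu-\nu')*K_\ell$ on $A^+$ and on $A^-$, bounding the contribution of $y\notin\Gamma$ by $\Delta/4$. This gives $\frac34\Delta-\frac14\Delta\le CL+Cr$, so $\Delta\le CL$.

The same bound holds for $\mathbf X=\mathbf G$. The triangle inequality yields $d_c(Q(\mathbf X),Q(\mathbf G))\le CL$. ∎

## 6. The lower bound and universality

### 6.1. The lower bound in Theorem 1.3

The Kolmogorov distance dominates that of each marginal, and some component has its own $L_p$ at least $m^{-p/2}$ times that of $Q$. So assume $m=1$. Then $\sigma_i\le1$.

Let $D\ge2$ be a constant to be chosen. If $\sigma_i=0$, take $X_i$ Gaussian. Otherwise put
$$a_i=\frac{\sigma_i^p}{4D^p},\qquad\eta_i=\frac{a_i(D^2\sigma_i^{-2}-1)}{1-a_i}\in\Big[\frac{a_iD^2}{2\sigma_i^2},\,1\Big).$$
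Let $X_i$ equal $\pm D/\sigma_i$ with probability $a_i/2$ each, and have law $\mathscr N(0,1-\eta_i)$ otherwise. Then $EX_i^2=1$ and $E|X_i|^p\le E|G_1|^p+1/4\le2$. So $\mathbf X\in\mathscr X$, whatever $D$ is.

Let $h(x)=e^{-\theta^2x^2/2}$ with $0<\theta\le1$. Then $-h''\ge\theta^2/2$ on $|x|\le1/(2\theta)$, and $-h''\ge-\theta^2$ everywhere. With $U$ and $V$ as in Section 5, put
$$W_s=U+\sqrt s\,G_iV,\qquad\phi(s)=Eh(W_s)\qquad(0\le s\le1).$$
Gaussian integration by parts gives $\phi'(s)=\frac12E[V^2h''(W_s)]$.

We have $EW_s^2\le1$. Also $\|V\|_{L^p}\le C\sigma_i$, by the hypercontractive inequality for homogeneous sums with bounded $p$th moments [16, Lemma 4.2]. The inequalities of Hölder and Chebyshev give
$$E[V^2;\ |W_s|>1/(2\theta)]\le C\sigma_i^2\theta^{2-4/p}.$$
We can therefore fix $\theta$, independently of $D$, so that $-\phi'(s)\ge\theta^2\sigma_i^2/8$. Taking $D=6/\theta$, we get
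$$Eh(U+X_iV)-Eh(U+G_iV)\ge\phi(1-\eta_i)-\phi(1)-a_i\ge a_i\Big(\frac{\theta^2D^2}{16}-1\Big)\ge a_i.$$
All the replacement errors thus have the same sign. Since $h$ has total variation $2$,
$$2\,d_{\rm Kol}(Q(\mathbf X),Q(\mathbf G))\ge\sum_ia_i\ge cL_p.\qquad∎$$

### 6.2. Proof of Theorem 1.2

Put $\Delta=\operatorname{dist}(Q(\mathbf G),Z)$. The supremum is at least $\Delta$, because $\mathbf G\in\mathscr X$. By Section 6.1 it is also at least $cL_p-\Delta$. Together these give the lower bound.

If $\kappa_4\le\delta_0$, the upper bound follows from Theorem 1.3 and the triangle inequality. If $\kappa_4>\delta_0$, then $\Delta\ge c$ and the upper bound is trivial. Indeed, by hypercontractivity, unit-variance elements of a fixed chaos that converge in law to $\mathscr N(0,1)$ have fourth moments tending to $3$. ∎

### 6.3. Proof of Corollary 1.4

We use two results on Gaussian chaos. They are needed nowhere else in the paper.

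**(a)** Nourdin, Peccati and Yang [17, Corollary 1.3] prove that
$$d_c(Q(\mathbf G),Z)\le C\big(E|Q(\mathbf G)|^4-E|Z|^4\big)^{1/2}.$$
The difference of fourth moments is a sum of nonnegative mixed cumulants [18], so it is at least $\kappa_4$.

**(b)** Chen, Chen and Liu [3, Corollary 1.2] consider sequences of vectors in one fixed chaos of order at least two, with identity covariance, converging in law to $Z$. They prove that the Kolmogorov and total variation distances to $Z$ are both eventually comparable to $\max(\kappa_3,\kappa_4)$. The case of total variation with $m=1$ is due to Nourdin and Peccati [15].

The constants in (b) may be taken uniform over all normalized $Q$ with equal orders. Otherwise there would be a sequence along which the ratio degenerates. Since both quantities are bounded, one of them would tend to zero. The sequence would then converge in law to $Z$ by [20], contradicting (b).

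Point 3 now follows from Theorem 1.2.

Next, the diagonal entries of $f_j\star_{d_j-1}f_j$ are the squared norms of the slices of $f_j$. So (2.1) gives $\sum_i\sigma_i^4\le C\kappa_4$. Since $\sum_i\sigma_i^2\le md$, Hölder's inequality yields
$$L_p\le C\kappa_4^{(p-2)/2}.$$
With (a) and Theorem 1.2, this proves Point 2.

Applying (b) to each component gives $\kappa_4\le Cd_{\rm Kol}(Q(\mathbf G),Z)$, which proves the bound in Point 1. For optimality, take $n=1$ in Section 1.4. The Gaussian error is then of order $k^{-1}$, and the worst-case error is of order $k^{-(p-2)/2}$. ∎

## 7. Proof of Theorem 3.1

We use induction on $k$, together with the inequality $\cos^2(u/2)\le e^{-u^2/4}$ for $|u|\le\pi$. For $k=1$ it gives $\Psi(T)\le e^{-\|T\|^2/4}$.

Let $k\ge2$, and assume the theorem for $k-1$ and every exponent. Put $s=\|T\|$, which we may assume large, and $\gamma=1/(8k)$. Let $t_i\le1$ be the norms of the slices in the last slot, so that $\sum t_i^2=s^2$. Let $\mathbf b=(b_i)$ be as in (3.1).

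### 7.1. A small-ball estimate

**Lemma 7.1.** *Let $n\ge1$. If $\tau(T)\le1$ and $\operatorname{con}(T)\le\delta s$, with $\delta$ small enough in terms of $k$ and $n$, then*
$$P(|\mathbf b|\le r)\le C(k,n)\,(r/s)^n\qquad(r\ge\sqrt s).$$

*Proof.* Let $g_1,\dots,g_n$ be independent standard Gaussian vectors, and form the $(k-1)$-tensors $S_a=T(\cdot,\dots,\cdot,g_a)$. We need three moment estimates.

First, $\langle S_a,S_{a'}\rangle$ is a Gaussian bilinear form. It has mean $s^2\mathbf 1_{\{a=a'\}}$ and variance at most $2\operatorname{con}(T)^4\le2\delta^4s^4$.

Second, a flattening of $S_a$ has the form $M=\sum_ig_{a,i}M_i$. Wick's formula and Cauchy–Schwarz give
$$E\|M\|_{S_4}^4\le\Big\|\sum_iM_iM_i^\top\Big\|^2+2\Big\|\sum_iM_i^\top M_i\Big\|^2\le3\operatorname{con}(T)^4.$$

Third, if a slice of $T$ in one of the first $k-1$ slots has norm $t$, the norm of the corresponding slice of $S_a$ has fourth moment at most $3t^4\le3t^2$. Hence $E\tau(S_a)^4\le3ks^2$.

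For small $\delta$, these estimates give an event $\mathcal G$ of probability at least $3/4$ on which every $S_v=\sum_av_aS_a$ satisfies
$$\|S_v\|\ge s|v|/2,\qquad\operatorname{con}(S_v)\le C'\delta\|S_v\|,\qquad\tau(S_v)\le C'\sqrt s\,|v|.$$
Here $C'$ depends only on $k$ and $n$. If $C'\delta\le\delta(k-1,n+1)$, the induction hypothesis gives, on $\mathcal G$,
$$\Psi(S_v)\le C(1+s|v|)^{-n-1}\qquad\text{for }|v|\le1/(C'\sqrt s).$$

Given the $g_a$, the vector $W=(\langle\mathbf b,g_a\rangle)_{a\le n}$ has characteristic function $v\mapsto\Psi(S_v)$. Esseen's concentration inequality [6] therefore gives, on $\mathcal G$ and for $r'\ge C'\sqrt s$,
$$P(|W|\le r'\mid g)\le Cr'^n\int_{|v|\le1/r'}\Psi(S_v)\,dv\le C(r'/s)^n.$$

On the other hand, given $\mathbf b$, the event $\mathcal G\cap\{|W|\le2\sqrt n\,|\mathbf b|\}$ has probability at least $1/2$. With $r'=(C'+2\sqrt n)r$, we conclude that
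$$P(|\mathbf b|\le r)\le2P(\mathcal G,\ |W|\le r')\le C(r/s)^n.\qquad∎$$

### 7.2. Completion of the induction

A lower bound on $|\mathbf b|$ is not enough by itself, because the $b_i$ might lie close to $2\pi\mathbb Z$. We first treat a case in which this does not matter. We then pass to a sub-box that either falls under that case or is almost diagonal.

*Step 1: Small slices.* Suppose in addition that $\sum_it_i^4\le s^{2-\gamma/2}$. By (3.1),
$$\Psi(T)\le E\exp\Big(-\frac14\sum_{|b_i|\le1}b_i^2\Big),\qquad\sum_{|b_i|\le1}b_i^2\ge|\mathbf b|^2-\sum_ib_i^4.$$
Lemma 7.1 gives $P(|\mathbf b|^2\le2s^{2-\gamma/4})\le Cs^{-n\gamma/8}$.

Minkowski's inequality and hypercontractivity give $\|\sum b_i^4\|_{L^q}\le C_q\sum t_i^4$. Hence
$$P\Big(\sum b_i^4>s^{2-\gamma/4}\Big)\le C_qs^{-q\gamma/4}.$$
Outside these two events, the exponential is at most $\exp(-s^{2-\gamma/4}/4)$. Taking $n$ and $q$ large proves the theorem, with any exponent, under the additional assumption.

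*Step 2: Few large entries.* Suppose that $\sum_eT(e)^4\le s^{2-\gamma}$. Keep each index of each slot independently with probability $\rho=s^{-\gamma}$. Call the resulting tensor $T'$, its norm $s'$, and its last-slot slice norms $t_i'$.

Regard the $k$ index sets as disjoint, and apply Lemma 2.1 with $u=\delta^2\rho^ks^2$, where $\delta\le1/2$. With probability tending to one as $s\to\infty$,
$$s'^2\ge\tfrac34\rho^ks^2,\qquad\operatorname{con}(T')\le2\delta s'.$$
Two distinct entries of one slice both survive with probability at most $\rho^{k+1}$. Hence
$$E\sum_it_i'^4\le\rho^k\sum_eT(e)^4+\rho^{k+1}\sum_it_i^4\le2\rho^ks^{2-\gamma}.$$
For large $s$, some choice of $T'$ therefore satisfies the two preceding bounds together with
$$\sum t_i'^4\le Cs'^2s^{-\gamma}\le s'^{2-\gamma/2}.$$
Also $s'\ge\sqrt s$. Step 1 with exponent $2A$ gives $\Psi(T)\le\Psi(T')\le Cs^{-A}$, provided $\delta$ is small enough.

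*Step 3: Many large entries.* Suppose finally that $\sum_eT(e)^4>s^{2-\gamma}$. Let $\mathcal E=\{e:T(e)^2\ge s^{-\gamma}/2\}$. The entries outside $\mathcal E$ contribute at most $s^{2-\gamma}/2$ to this sum, and $|T(e)|\le1$. So $|\mathcal E|\ge s^{2-\gamma}/2$.

Each slice contains at most $2s^\gamma$ elements of $\mathcal E$. Therefore a given coordinate of a uniform element of $\mathcal E$ takes any given value with probability at most $\alpha=4s^{2\gamma-2}$.

Draw $n=\lceil s^{2\gamma}\rceil$ independent uniform elements $e^1,\dots,e^n$ of $\mathcal E$. The probability that two of them share a coordinate is at most $kn^2\alpha$, which tends to zero.

If $a_1,\dots,a_k$ are not all equal, the tuple $(e_1^{a_1},\dots,e_k^{a_k})$ involves two independent draws. It therefore takes any given value with probability at most $\alpha^2$. Consequently,
$$E\sum_{a_1,\dots,a_k\text{ not all equal}}T(e_1^{a_1},\dots,e_k^{a_k})^2\le n^k\alpha^2s^2\le Cs^{-3/2}.$$
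We can thus restrict $T$ to an $n\times\dots\times n$ sub-box whose diagonal entries $T(e^a)$ have $e^a\in\mathcal E$, and whose off-diagonal part has squared norm at most $s^{-1}$.

On this sub-box,
$$b_a=T(e^a)\,z_a^1\cdots z_a^{k-1}+r_a,\qquad\Big\|\sum_ar_a^2\Big\|_{L^q}\le C_qs^{-1}.$$
So $\max_a|r_a|\le s^{-1/4}$ outside an event of probability at most $Cs^{-A}$. When this bound holds, every $a$ with $z_a^1\cdots z_a^{k-1}\ne0$ satisfies $s^{-\gamma/2}/2\le|b_a|\le2$.

The events $\{z_a^1\cdots z_a^{k-1}\ne0\}$ are independent, and each has probability $2^{1-k}$. By (3.1),
$$\Psi(T)\le Cs^{-A}+(1-cs^{-\gamma})^n\le Cs^{-A}+e^{-cs^\gamma}.$$
This completes the induction. ∎

## References

[1] R. Berkowitz. A local limit theorem for cliques in $G(n,p)$. arXiv:1811.03527.

[2] R. N. Bhattacharya and R. Ranga Rao. *Normal Approximation and Asymptotic Expansions*. Wiley, 1976.

[3] H. Chen, Y. Chen and Y. Liu. Optimal Sobolev rate for Gaussian density approximation of Wiener chaos vectors. arXiv:2609.07066.

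[4] C. Döbler. The Berry–Esseen bound in de Jong's CLT. arXiv:2307.03189.

[5] C. Döbler and G. Peccati. Quantitative de Jong theorems in any dimension. *Electron. J. Probab.* 22 (2017).

[6] C.-G. Esseen. On the Kolmogorov–Rogozin inequality for the concentration function. *Z. Wahrsch. Verw. Gebiete* 5 (1966).

[7] F. Götze. Asymptotic expansions for bivariate von Mises functionals. *Z. Wahrsch. Verw. Gebiete* 50 (1979).

[8] F. Götze and A. N. Tikhomirov. Asymptotic distribution of quadratic forms. *Ann. Probab.* 27 (1999), 1072–1098.

[9] R. Herry, D. Malicet and G. Poly. Superconvergence phenomenon in Wiener chaoses. *Ann. Probab.* 52 (2024).

[10] D. M. Kane. A structure theorem for poorly anticoncentrated Gaussian chaoses and applications to the study of polynomial threshold functions. arXiv:1204.0543.

[11] M. Kasprzak and G. Peccati. Vector-valued statistics of binomial processes: Berry–Esseen bounds in the convex distance. *Ann. Appl. Probab.* 33 (2023).

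[12] Y. Koike. High-dimensional central limit theorems for homogeneous sums. arXiv:1902.03809.

[13] C. McDiarmid. On the method of bounded differences. In *Surveys in Combinatorics*, Cambridge Univ. Press, 1989.

[14] E. Mossel, R. O'Donnell and K. Oleszkiewicz. Noise stability of functions with low influences: Invariance and optimality. *Ann. of Math.* 171 (2010).

[15] I. Nourdin and G. Peccati. The optimal fourth moment theorem. *Proc. Amer. Math. Soc.* 143 (2015).

[16] I. Nourdin, G. Peccati and G. Reinert. Invariance principles for homogeneous sums: Universality of Gaussian Wiener chaos. *Ann. Probab.* 38 (2010), 1947–1985.

[17] I. Nourdin, G. Peccati and X. Yang. Multivariate normal approximation on the Wiener space: New bounds in the convex distance. arXiv:2001.02188.

[18] I. Nourdin and J. Rosiński. Asymptotic independence of multiple Wiener–Itô integrals and the resulting limit laws. *Ann. Probab.* 42 (2014).

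[19] D. Nualart and G. Peccati. Central limit theorems for sequences of multiple stochastic integrals. *Ann. Probab.* 33 (2005).

[20] G. Peccati and C. A. Tudor. Gaussian limits for vector-valued multiple stochastic integrals. *Séminaire de Probabilités XXXVIII*, Springer, 2005.

[21] N. Privault and G. Serafin. Berry–Esseen bounds for functionals of independent random variables. arXiv:2010.04387.
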